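# The union bound for polar codes is asymptotically exact on every binary symmetric-output channel

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bastani Parizi and Telatar showed that, on the erasure channel, the correlations between most polar bit-channels decay faster than any power of the block length N. They deduced that the union bound for successive cancellation decoding is tight up to a loss in rate. We prove that on every binary memoryless symmetric channel, at every fixed rate below capacity, the ratio of the block error probability to the union bound is $1-O(2^{-N^\beta})$ for every $\beta<1/2$. We also find the limit law of the largest correlation involving a reliable bit-channel. On the erasure channel, the largest correlation involving a typical bit-channel of erasure probability $Z$ has exact order $(Z(1-Z))^{1/4}$.

## 1. Introduction

### 1.1 Setting

Let $W$ be a binary-input memoryless symmetric (BMS) channel with capacity $0<I(W)<1$. Its log-likelihood ratio $L=L_\emptyset\in(-\infty,\infty]$ under input 0 is *symmetric*, meaning that

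$$\mathbb E[\phi(-L);L<\infty]=\mathbb E[e^{-L}\phi(L);L<\infty]\qquad\text{for all }\phi\ge0 .$$

Given the family $(L_u)_{u\in\{-,+\}^i}$ and an independent copy $(L'_u)$ of the whole family, define

$$L_{u+}=L_u+L'_u,\qquad \tanh(L_{u-}/2)=\tanh(L_u/2)\tanh(L_u'/2).\tag{1}$$

Both operations preserve symmetry. This is Arıkan's recursion [1] for the genie-aided successive cancellation (SC) decoder when the zero word is sent.

Let $E_u$ be the event that $L_u<0$, or that $L_u=0$ and an independent fair coin shows heads. Put

$$P_u=\mathbb P(E_u),\qquad Z_u=\mathbb E\,e^{-L_u/2},\qquad N=2^n .$$

For a nonempty information set $A\subseteq\{-,+\}^n$, the SC block error probability (see [5, 6]) and the union bound on it are

$$P_{\rm SC}(A)=\mathbb P\Big(\bigcup_{s\in A}E_s\Big),\qquad U(A)=\sum_{s\in A}P_s .$$

Let $\rho(s,t)$ be the correlation coefficient of $E_s$ and $E_t$, and let $\rho^*(s)=\max_{t\ne s}|\rho(s,t)|$. On a binary erasure channel (BEC), the erasure event $F_s=\{L_s=0\}$ has probability $Z_s$. We define $\rho_{\rm er}$ and $\rho^*_{\rm er}$ in the same way from these events.

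Throughout, $S$ is uniform on $\{-,+\}^n$, $Q$ is the standard Gaussian tail function, and

$$\delta_n(x)=2^{-2^{(n+x\sqrt n)/2}} .$$

### 1.2 Previous results

We use two known facts about single bit-channels.

* **(P1)** (Arıkan [1]; Arıkan and Telatar [2].) For $0<\beta<1/2$, both $\mathbb P[Z_S\le 1/2]$ and $\mathbb P[Z_S\le2^{-N^\beta}]$ tend to $I(W)$.
* **(P2)** (Hassani, Mori, Tanaka and Urbanke [4].) For every real $x$, $\mathbb P[Z_S\le\delta_n(x)]\to I(W)Q(x)$.

For the BEC, Bastani Parizi and Telatar [3] proved that $\mathbb P[\rho^*_{\rm er}(S)\le N^{-c}]\to1$ for every $c$. Let $P(N,R)$ be the sum of the $\lceil NR\rceil$ smallest $Z_s$. They deduced that, for fixed $R<I(W)$, fixed $\delta>0$ and large $n$, the block erasure probability lies between

$$(1-\delta)P(N,(1-\delta)R)\quad\text{and}\quad P(N,R).$$

These bounds are taken at different rates. By (P2), even their logarithms differ by a factor $2^{\Theta(\sqrt n)}$.

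For general BMS channels, [4] determines $\log\log(1/P_{\rm SC})$ up to $o(\sqrt n)$, and trivially $P_{\rm SC}/U\ge1/N$. Mori and Tanaka [5] and Shuval and Tal [6] gave methods for computing lower bounds from pairs of error events. Shuval and Tal explicitly raise the question of how tight the union bound is. I know of no earlier proof that $P_{\rm SC}/U\to1$ for general BMS channels.

### 1.3 New results

**Theorem 1.** Let $\kappa_n=\exp(-30\sqrt{n\ln n})=N^{-o(1)}$. For every $W$ there is an $n_0(W)$ such that (a) and (b) hold for $n\ge n_0(W)$.

(a) For all distinct $s,t\in\{-,+\}^n$,
$$\mathbb P(E_s\cap E_t)\le N Z_s^{\kappa_n}\sqrt{P_sP_t},\qquad |\rho(s,t)|\le 2NZ_s^{\kappa_n}.$$

(b) For every information set $A$,
$$1-N^2\max_{s\in A}Z_s^{\kappa_n}\ \le\ \frac{P_{\rm SC}(A)}{U(A)}\ \le\ 1 .$$

(c) Consequently, fix $0<R<I(W)$, and let $A_n$ consist of the $\lceil NR\rceil$ words with smallest $P_s$, or those with smallest $Z_s$. Then for every $\beta<1/2$,
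$$P_{\rm SC}(A_n)=\big(1-O(2^{-N^\beta})\big)\,U(A_n).$$

**Theorem 2.** For every $W$ and every real $x$,
$$\mathbb P\big[Z_S\le\tfrac12,\ \rho^*(S)\le\delta_n(x)\big]\to I(W)\,Q(x).$$

In the setting of [3] we obtain explicit bounds at every block length.

**Theorem 3.** Let $W$ be a BEC and $n\ge1$. Put $V_s=Z_s(1-Z_s)$, and let $k(s)$ be the length of the final run of equal signs in $s$.

(a) For all $s\ne t$, $\mathbb P(F_s\cap F_t)\le(Z_sZ_t)^{2/3}$. The exponent $2/3$ is best possible.

(b) For every $s$, $\rho^*_{\rm er}(s)\le\sqrt2\,V_s^{1/4}$. If $s$ contains both signs, then also $\rho^*_{\rm er}(s)\ge\frac18\,2^{-k(s)/4}V_s^{1/4}$.

(c) For every real $x$, $\mathbb P[\rho^*_{\rm er}(S)\le\delta_n(x)]\to Q(x)$.

(d) For every $A$, with $\Sigma=\sum_{s\in A}Z_s$,
$$\mathbb P\Big(\bigcup_{s\in A}F_s\Big)\ge\Sigma\,\Big(1-\tfrac12(|A|^2\Sigma)^{1/3}\Big).$$

Since $\mathbb P[k(S)>j]\le2^{-j}$, part (b) determines the quantity studied in [3] up to a factor that is bounded in probability.

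The constants in Theorem 1 are not optimized, and $n_0(W)$ is large. The results do not address the regime in which the block error probability stays constant.

**Method.** For the BEC we prove a hypercontractive inequality and tensorize it, following the classical approach of Bonami and of Ahlswede and Gács [7]. For other channels we use a different source of decorrelation: the sign of a later log-likelihood ratio remains random given an earlier one. We show that polarization cannot destroy this randomness too quickly. We then amplify the resulting small gain by repeated squaring, in the spirit of [2].

We will use the following consequence of (1).

**Splitting.** Suppose $s$ and $t$ have the same length and begin with $p+$ and $p-$ respectively. Then there are independent copies $(X_j,Y_j)$ of $(L_{p+},L_{p-})$ such that $L_s$ is built from the $X_j$, and $L_t$ from the $Y_j$, by the operations (1).

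## 2. The erasure channel

**Lemma 4.** Let $X$ and $Y$ be the AND and the OR of two independent Bernoulli($q$) variables, where $0<q<1$. Let $(X_j,Y_j)_{j\le m}$ be independent copies of $(X,Y)$. Then for all $f,g\ge0$,
$$\mathbb E\,f(X_1,\dots,X_m)\,g(Y_1,\dots,Y_m)\le\|f\|_{3/2}\|g\|_{3/2}.$$

*Proof.* The case $m=1$ can be applied to one coordinate at a time, so it suffices to treat that case. By Hölder's inequality it suffices to show $\|\mathbb E[f\mid Y]\|_3\le\|f\|_{3/2}$. By scaling and continuity, take $f(0)=1$ and $f(1)=y^2$ with $y\ge0$.

Put $\lambda=\mathbb P(X=1\mid Y=1)=q/(2-q)$ and $h=y^2-1$. Then

$$\begin{aligned}\|f\|_{3/2}^3-\|\mathbb E[f\mid Y]\|_3^3&=(1+q^2(y^3-1))^2-1-q^2(3h+3\lambda h^2+\lambda^2h^3)\\&=q^2(y-1)^2\big[c_1(y^4+2y^3)-3c_2y^2+c_3(2y+1)\big].\end{aligned}$$

Using $q=2\lambda/(1+\lambda)$, the coefficients are

$$c_1=q^2-\lambda^2=\frac{\lambda^2(1-\lambda)(3+\lambda)}{(1+\lambda)^2},\qquad c_2=\lambda-q^2=\frac{\lambda(1-\lambda)^2}{(1+\lambda)^2},$$

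$$c_3=1+q^2-3\lambda+\lambda^2=\frac{(1-\lambda)^2(1+\lambda+\lambda^2)}{(1+\lambda)^2}.$$

They are positive and satisfy $c_1c_3\ge c_2^2$. By AM–GM,
$$(c_1y^4+c_3)+2(c_1y^3+c_3y)\ge6c_2y^2,$$
so the bracket is nonnegative. ∎

**Proof of Theorem 3.**

(a) The indicators of $F_{p+}$ and $F_{p-}$ are the AND and the OR of two independent Bernoulli($Z_p$) variables. Splitting and Lemma 4 give the inequality. For $n=1$ and erasure probability $\epsilon\to0$, we have $\mathbb P(F_+\cap F_-)=\epsilon^2$ and $Z_+Z_-\sim2\epsilon^3$. So $2/3$ cannot be increased.

(b) We have
$$\mathbb E|1_{F_s}-Z_s|^{3/2}=V_s(\sqrt{Z_s}+\sqrt{1-Z_s})\le\sqrt2\,V_s.$$
Lemma 4 therefore bounds $C=|\mathrm{cov}(F_s,F_t)|$ by $(2V_sV_t)^{2/3}$. Also
$$C=V_s\,|\mathbb P(F_t\mid F_s)-\mathbb P(F_t\mid F_s^c)|\le V_s.$$
Hence $C=C^{3/4}C^{1/4}\le(2V_sV_t)^{1/2}V_s^{1/4}$, which is the upper bound.

For the lower bound we may assume $Z_s\le1/2$, because exchanging the two signs and replacing $\epsilon$ by $1-\epsilon$ complements all erasure events. Write $s$ as $p+$ followed by $j$ minus signs, where $0\le j\le k(s)$, and put $m=2^j$.

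Suppose first that $mZ_s\le1/32$. Let $t$ be $p$ followed by $j+1$ minus signs, so that $F_s\subseteq F_t$. From $Z_s=1-(1-Z_p^2)^m\le1/2$ we get $Z_s\ge mZ_p^2/2$. Thus $Z_t\le2mZ_p\le\sqrt{8mZ_s}\le1/2$, and
$$\rho_{\rm er}(s,t)^2=\frac{Z_s(1-Z_t)}{Z_t(1-Z_s)}\ge\frac16\sqrt{Z_s/m}.$$

Now suppose that $mZ_s>1/32$. Let $w$ be $s$ without its last sign, and let $t$ be the other one-sign extension of $w$. From $Z_{w+}=Z_w^2$ and $Z_{w-}=2Z_w-Z_w^2$ we get $V_s\le2V_w$ and, as in [3],
$$\rho_{\rm er}(s,t)^2=\frac{V_w}{2+V_w}\ge\frac{Z_s}9\ge\frac1{64}\sqrt{Z_s/m}.$$
Both cases give the stated bound.

(c) Applying (P2) to both $\epsilon$ and $1-\epsilon$ gives $\mathbb P[V_S\le\delta_n(x)]\to Q(x)$. By (b), the difference $\ln\ln(1/\rho^*_{\rm er}(S))-\ln\ln(1/V_S)$ is bounded in probability. Since $Q$ is continuous, (c) follows.

(d) By (a) and Hölder's inequality, the sum of $\mathbb P(F_s\cap F_t)$ over unordered pairs in $A$ is at most
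$$\tfrac12\Big(\sum_{s\in A}Z_s^{2/3}\Big)^2\le\tfrac12|A|^{2/3}\Sigma^{4/3}.$$
Now apply Bonferroni's inequality. ∎

## 3. Three estimates for a single bit-channel

From now on $n$ is sufficiently large in terms of $W$ alone, and all words have length at most $n$. Put

$$T_u=\tanh(L_u/2),\quad z_u=\operatorname{sech}(L_u/2),\quad B_u=e^{-L_u/2},\quad M_u=\mathbb Ez_u^2,\quad\Lambda_u=\ln(1/Z_u).$$

By symmetry, given $|L_u|=\ell\in(0,\infty)$, the value $\pm\ell$ has probability $e^{\pm\ell/2}/(2\cosh(\ell/2))$. Hence, for $0\le\theta<1$,

$$\mathbb E\big[B_u^{1-\theta}\,\big|\,|L_u|\big]=z_u\cosh(\theta L_u/2),\tag{2}$$

where the right side is read as 0 if $L_u=\infty$. In particular $Z_u=\mathbb Ez_u$. Also $P_u=\frac12\mathbb E(1-|T_u|)$, so

$$Z_u^2\le M_u\le4P_u,\qquad 0<P_u\le M_u\le Z_u<1.\tag{3}$$

From (1),

$$B_{u+}=B_uB'_u,\qquad B_{u-}^2=\frac{B_u^2+B_u'^2}{1+B_u^2B_u'^2},\qquad z_{u-}^2=z_u^2+z_u'^2-z_u^2z_u'^2.\tag{4}$$

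Thus $Z_{u+}=Z_u^2$ and $Z_u\le Z_{u-}\le2Z_u$. If $v$ extends $u$ by signs of which $j$ are plus, it follows that

$$2^j(\Lambda_u-n\ln2)\le\Lambda_v\le2^j\Lambda_u.\tag{5}$$

### 3.1 The Bhattacharyya bound loses only a logarithm

**Lemma 5.** For every word $u$, we have $Z_u\le C_W(1+\Lambda_u)M_u$, where $C_W=\max(48,1/M_\emptyset)$.

*Proof.* If $u$ has no plus sign, then $M_u\ge M_\emptyset$ and we are done. Otherwise $u$ is $p+$ followed by $j$ minus signs.

The measure $\nu(dx)=e^{-x/2}\,\mathbb P(L_p\in dx)$ on $\mathbb R$ is even. The corresponding measure for $p+$ is $\nu_+=\nu*\nu$. Write $M=M_{p+}$, so that $M=\int\operatorname{sech}(x/2)\,d\nu_+$ by (2). Let $I_k=[k,k+1)$. Since $\nu$ is even, $\nu_+$ is also the image of $\nu\otimes\nu$ under subtraction. So for every integer $k$,

$$\nu_+(I_k)\le\sum_i\nu(I_i)\big(\nu(I_{i+k})+\nu(I_{i+k+1})\big)\le2\sum_i\nu(I_i)^2\le2\nu_+((-1,1))\le3M.$$

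For an integer $K\ge1$, summing over $k$ gives

$$\mathbb E[z_{p+};|L_{p+}|<K]\le6KM,\qquad\mathbb E[z_{p+}^2;|L_{p+}|\ge K]\le36Me^{-K/2}.$$

Put $y=2^jM$. By (4), $M_u=1-(1-M)^{2^j}$, so $\frac12\min(1,y)\le M_u\le y$. If $y\ge1$ we are done.

Otherwise take $K=\lceil2\ln(1/y)\rceil$. By (4), $z_u^2$ is at most a sum of $2^j$ copies of $z_{p+}^2$. Separating the copies with $|L_{p+}|<K$ from the others and using Jensen's inequality, we get

$$Z_u\le6Ky+6(ye^{-K/2})^{1/2}\le12y\,(1+\ln(1/y))\le24M_u(1+2\Lambda_u).$$

The last step uses $Z_u^2\le M_u\le y\le 2M_u$. ∎

### 3.2 The tilted law is far from the original law

Define
$$f_u=\sqrt{B_u/Z_u},\qquad r_u=\|f_u\|_{4/3}.$$
Then $\|f_u\|_2=1$ and $\mathbb Ef_u\le r_u\le1$.

**Lemma 6.** If $\Lambda_u\ge10n$, then $r_u\le\exp(-\Lambda_u/(160n))$.

*Proof.* Put $\theta=1/(10n)$. For a word $v$, let $H_v=\mathbb EB_v^{1-\theta}$ and $h_v=H_v/Z_v^{1-\theta}\le1$. Clearly $h_{v+}=h_v^2$. We claim that

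$$h_{v-}\le2^\theta h_v.\tag{6}$$

Write $z=z_v$ and $z'=z'_v$. By (2), $H_v=\mathbb E[z\phi(z)]$, where $\phi(z)=\cosh(\theta\operatorname{arcosh}(1/z))$ is nonincreasing. Define

$$g(z,z')=\frac{z(1-z'^2/2)}{\sqrt{z^2+z'^2-z^2z'^2}},\qquad g(0,0)=0.$$

This function is nondecreasing in $z$, and $z_{v-}=zg(z,z')+z'g(z',z)$. Let $\bar g(z)$ be the average of $g(z,z')$ over $z'$. Since $z_{v-}\ge\max(z,z')$,

$$Z_{v-}=2\,\mathbb E[z\bar g(z)],\qquad H_{v-}\le2\,\mathbb E[z\bar g(z)\phi(z)].$$

The functions $\bar g$ and $\phi$ are monotone in opposite directions. Chebyshev's association inequality under the probability measure $z\,d\mathbb P/Z_v$ gives $H_{v-}/Z_{v-}\le H_v/Z_v$. Together with $Z_{v-}\le2Z_v$, this proves (6).

Next, $\phi(z)\le\frac12(1+(2/z)^\theta)$, so Jensen's inequality gives $h_v\le\frac12(Z_v^\theta+2^\theta)$.

Let $v$ be the shortest prefix of $u$ with $\Lambda_v\ge10n$. Then $\Lambda_v\le20n$, and
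$$2^{\theta n}h_v\le2^{0.1}\cdot\tfrac12(e^{-1}+2^{0.1})<e^{-1/4}.$$
Suppose $j$ plus signs follow $v$ in $u$. Then (6) and (5) give
$$h_u\le(2^{\theta n}h_v)^{2^j}\le e^{-2^j/4}\le e^{-\Lambda_u/(80n)}.$$
Finally, $r_u\le\|f_u\|_{2-2\theta}\le h_u^{1/2}$. ∎

### 3.3 Bit-channels do not get too close to erasure channels

Define
$$D_u=\mathbb E[T_u^2z_u^2],\qquad\gamma_u=\frac{D_u}{M_u(1-M_u)}.$$
Jensen's inequality gives $\gamma_u\le1$. Moreover, $\gamma_\emptyset=0$ exactly when $L\in\{0,\infty\}$ almost surely, that is, when $W$ is equivalent to a BEC.

**Lemma 7.** Suppose $\gamma_\emptyset>0$, and every proper prefix $v$ of $u$ has $\Lambda_v<n^5$. Then
$$\gamma_u\ge\max\big\{\gamma_\emptyset\, n^{-11|u|},\ \exp(-27\sqrt{n\ln n})\big\}.$$

*Proof.* We first prove three facts, valid for every word $v$:

1. $\gamma_{v-}\ge\gamma_v$.
2. $\gamma_{v+}\ge\gamma_v$ if $\gamma_v\le M_v/8$.
3. $\gamma_{v+}\ge\gamma_v(M_v/Z_v)^2/16$.

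Drop the subscript $v$ and put $\bar M=1-M$.

For a minus step, $1-M_-=\bar M^2$ and $D_-=\bar M^2-(\bar M-D)^2$. Hence $\gamma_-=\gamma(2-\gamma M)/(2-M)\ge\gamma$, which is fact 1.

For a plus step, condition on $x=|T|$ and $y=|T'|$. When $xy>0$, the signs agree with probability $(1+xy)/2$. Since $T_+=(T+T')/(1+TT')$, we obtain

$$M_+=\mathbb E\frac{z^2z'^2}{1-x^2y^2},\qquad D_+=\mathbb E\,\frac{z^2z'^2}2\left[\frac{(x+y)^2}{(1+xy)^3}+\frac{(x-y)^2}{(1-xy)^3}\right],$$

with both integrands read as 0 when $xy=1$.

The inequalities $(1\pm xy)^{-3}\ge1\mp3xy$ give
$$D_+\ge\mathbb E\big[z^2z'^2(x^2+y^2-6x^2y^2)\big]=2DM-6D^2.$$
Since $1-x^2y^2\ge zz'$, the Cauchy–Schwarz inequality gives
$$0\le M_+-M^2\le(\mathbb E[zx^2])^2\le D\bar M.$$
In particular, $1-M_+\le\bar M(2-\bar M)$. If $\gamma\le M/8$, these bounds yield

$$\gamma_+\ge\gamma\,\frac{1-3\gamma\bar M}{(1+\gamma\bar M^2/M)(1-\bar M/2)}\ge\gamma\,\frac{1-3\bar M/8}{(1+\bar M/8)(1-\bar M/2)}\ge\gamma.$$

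This is fact 2. Keeping only the first term in the formula for $D_+$ gives $D_+\ge DM/8$. Together with $M_+\le Z^2$ and $1-M_+\le2\bar M$, this proves fact 3.

By facts 1 and 3 and Lemma 5, each step along $u$ multiplies $\gamma$ by at least $n^{-11}$. This gives the first bound of the lemma.

For the second bound, put $b=13\sqrt{n\ln n}$. Call a step *deep* if it appends a plus sign to a prefix with $\Lambda\ge b/3$. Such a step raises $\Lambda$ by at least $b/3$. We count the deep steps in two stages.

* Follow $u$ until $\Lambda$ first reaches $2n$, or to the end if it never does. At that point $\Lambda\le4n$, and the minus steps have removed at most $n\ln2$ in total. So at most $15n/b$ deep steps have occurred.
* After that point there are at most $\log_2(2n^5)$ plus steps, by (5) and the bound $\Lambda_u\le2n^5$.

So there are at most $16n/b-1$ deep steps.

Consider the longest prefix of $u$ with $\gamma\ge e^{-b}$, which exists because $\gamma_\emptyset\ge e^{-b}$. The next step, if any, loses at most a factor $n^{11}$. By facts 1 and 2, any later step that decreases $\gamma$ appends a plus sign to a prefix with
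$$Z^2\le M<8\gamma<8e^{-b}.$$
Such a step is deep. Therefore
$$\gamma_u\ge e^{-b}\,n^{-176n/b}\ge\exp(-27\sqrt{n\ln n}).\qquad∎$$

## 4. Two bit-channels

For words $u,v$ of equal length, define the *affinity*
$$a(u,v)=\mathbb E[f_uf_v]\le1.$$
Since $B_u\ge1$ on $E_u$,

$$\mathbb P(E_u\cap E_v)\le a(u,v)\sqrt{Z_uZ_v}.\tag{7}$$

### 4.1 An initial gain

**Lemma 8.** Suppose $u\ne v$, and $u$ has the plus sign at their first difference. If $Z_u\le1/2$ and $\gamma_u\ge20\eta>0$, then $a(u,v)\le e^{-\eta}$.

*Proof.* Let $p$ be the longest common prefix. When $L_p$ and $L'_p$ are finite, negating both negates $L_{p+}$ and leaves $L_{p-}$ unchanged. By symmetry of $L_p$ and $L_p'$,
$$\mathbb E[\phi(-L_{p+},L_{p-});L_{p+}<\infty]=\mathbb E[e^{-L_{p+}}\phi(L_{p+},L_{p-});L_{p+}<\infty]$$
for all $\phi\ge0$. Thus the conditional law of $L_{p+}$ given $L_{p-}$ is symmetric.

Now use splitting. Given all the $Y_j$, the $X_j$ are independent and symmetric. Both operations in (1) preserve symmetry for independent inputs, whether or not these are identically distributed. So $L_u$ is conditionally symmetric given $L_v$.

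Applying (2) conditionally, with $\theta=1/2$, gives
$$\mathbb E\big[\sqrt{B_u}\,\big|\,|L_u|,L_v\big]=z_u\cosh(L_u/4)=\sqrt{(z_u+z_u^2)/2}.$$
By Cauchy–Schwarz, $a(u,v)^2\le\frac12(1+M_u/Z_u)$.

On $[0,1]$ we have $z(1-z)\ge\frac12z^2(1-z^2)$. Hence
$$Z_u-M_u\ge D_u/2\ge\gamma_uM_u/4\ge5\eta M_u.$$
Since $\eta\le1/20$, this gives $M_u/Z_u\le1-4\eta$. Therefore $a(u,v)^2\le1-2\eta\le e^{-2\eta}$. ∎

### 4.2 Recursions for the affinity

Put $c_u=2Z_u/Z_{u-}\in[1,2]$. We have $z_{u-}\ge\max(z_u,z_u')\ge z_u+z_u'-\sqrt{z_uz'_u}$. By (2), $\mathbb E\sqrt{z_u}\le\sqrt2\,\mathbb E\sqrt{B_u}$. Hence $Z_{u-}\ge2Z_u(1-r_u^2)$, that is,

$$c_u(1-r_u^2)\le1.\tag{8}$$

By (4), $f_{u+}=f_uf'_u$ and $f_{u-}\le\sqrt{c_u/2}\,(f_u+f'_u)$. Independence of the two copies gives

$$\begin{aligned}a(u+,v+)&=a(u,v)^2,\\ a(u-,v-)&\le\sqrt{c_uc_v}\,\big(a(u,v)+r_ur_v\big),\\ a(u+,v-)&\le2\,a(u,v)\,r_u.\end{aligned}\tag{9}$$

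These also hold when $u=v$. Finally, symmetry gives $\mathbb EB_v^2\le1$, so Hölder's inequality gives

$$a(u,v)\le r_u\|f_v\|_4\le r_u\,e^{\Lambda_v/2}.\tag{10}$$

### 4.3 Amplification

Fix distinct $s,t\in\{-,+\}^n$, and write $s^i,t^i$ for their prefixes of length $i$. Put
$$a_i=a(s^i,t^i),\qquad\Lambda_i^*=\max(\Lambda_{s^i},\Lambda_{t^i}).$$
Let $\tau$ be the first $i$ with $\Lambda^*_i\ge n^5$, if there is one.

**Proposition 9.** Let $e^{-n/2}\le\eta\le1/20$ and $\kappa=\eta/(24n^6)$. If $\tau$ exists and $s^\tau\ne t^\tau$, assume that $a_\tau\le e^{-\eta}$. Then

$$a(s,t)\le\exp(1-\kappa\Lambda_n^*).\tag{11}$$

*Proof.* Since $a(s,t)\le1$, we may assume $\kappa\Lambda^*_n>1$. Then $\tau$ exists and $\Lambda_\tau^*\le2n^5$. By (5), $\Lambda^*_i\ge n^5/2$ for all $i\ge\tau$. Lemma 6 implies

$$r_u\le e^{-10n-2\kappa\Lambda_u}\ \text{ if }\Lambda_u\ge n^3/2,\qquad r_u\le2e^{-\kappa\Lambda_u}\ \text{ for every }u.\tag{12}$$

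For the second bound, note that $\kappa\Lambda_u\le\ln2$ when $\Lambda_u<n^3/2$.

Call a time $i\ge\tau$ *good* if
$$a_i\le4^{-(n-i)}e^{-\kappa\Lambda^*_i}.$$
It suffices to show that $n$ is good.

**Step 1: if $i<n$ is good, so is $i+1$.** We use (9) and (12).

* If both next signs are plus, then $a_i$ is squared and $\Lambda_i^*$ is doubled.
* If both are minus, then $a_{i+1}\le2(a_i+e^{-10n-\kappa\Lambda^*_i})$ and $\Lambda^*_{i+1}\le\Lambda^*_i$.
* If they differ, let $u$ be the prefix receiving the plus sign. Then $a_{i+1}\le4a_ie^{-\kappa\Lambda_u}$ and $\Lambda^*_{i+1}\le\Lambda^*_i+\Lambda_u$.

In each case $i+1$ is good.

**Step 2: some time is good.** Note that a time $i\ge\tau$ is good if $a_i\le e^{-3n}$ and $\kappa\Lambda_i^*\le1$. There are three cases.

*Case A: $s^\tau=t^\tau$.* Let $p$ be the longest common prefix of $s$ and $t$, and let $i=|p|\ge\tau$. Then
$$a_{i+1}\le2r_p\le2e^{-10n-2\kappa\Lambda_p},\qquad \Lambda^*_{i+1}=2\Lambda_p.$$
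So $i+1$ is good.

*Case B: $\min(\Lambda_{s^\tau},\Lambda_{t^\tau})<n^3$.* By (10) and Lemma 6,
$$a_\tau\le\exp(-n^4/160+n^3/2)\le e^{-3n}.$$
So $\tau$ is good.

*Case C: neither A nor B holds.* Then $a_\tau\le e^{-\eta}$. From time $\tau$ on, both prefixes have $\Lambda\ge n^3/2$, and hence $r\le e^{-10n}$.

Put $y_i=\min(-\ln a_i,4n)$. When both next signs are minus, (8) and (9) give
$$a_{i+1}\le\frac{a_i+e^{-20n}}{1-e^{-20n}},\qquad\text{so}\qquad y_{i+1}\ge y_i-e^{-n}.$$
Call every other step *active*. At an active step, (9) gives $y_{i+1}\ge\min(2y_i,4n)$.

We have $y_\tau\ge\eta\ge\eta/2+ne^{-n}$. By induction, if $j$ active steps occur between times $\tau$ and $i$, then
$$y_i\ge\min(2^{j-1}\eta,3n)+(n-i)e^{-n},\qquad\Lambda_i^*\le2^{j+1}n^5.$$

Let $J=\lceil\log_2(6n/\eta)\rceil$, so that $2^{J+1}n^5\le1/\kappa$. Because $\kappa\Lambda_n^*>1$, there are at least $J$ active steps. Just after the $J$-th one, $a_i\le e^{-3n}$ and $\kappa\Lambda^*_i\le1$. That time is good. ∎

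## 5. Proofs of Theorems 1 and 2

Suppose (11) holds for some $0<\kappa\le1$. Combine it with (7), Lemma 5, the bound $M_u\le4P_u$, and the inequality $1+x\le(2/\kappa)e^{\kappa x/2}$. This gives

$$\mathbb P(E_s\cap E_t)\le\frac{8eC_W}\kappa\,Z_s^{\kappa/2}\sqrt{P_sP_t}.\tag{13}$$

The product $P_sP_t$ satisfies the same bound, because $\sqrt{P_sP_t}\le Z_s^{1/2}$. The indicator of $E_u$ has variance at least $P_u/2$. Hence

$$|\rho(s,t)|\le\frac{16eC_W}\kappa\,Z_s^{\kappa/2}.\tag{14}$$

If $W$ is a BEC, then $B_s=1_{F_s}$, and Theorem 3(a) gives $a(s,t)\le(Z_sZ_t)^{1/6}$. So for the BEC, (11), (13) and (14) hold for every $\kappa\le1/6$.

**Proof of Theorem 1.** If $W$ is not a BEC, take $\eta=\frac1{20}\exp(-27\sqrt{n\ln n})$. By the definition of $\tau$, Lemma 7 applies to both $s^\tau$ and $t^\tau$. Lemma 8 then verifies the hypothesis of Proposition 9 for every pair $s\ne t$. If $W$ is a BEC, take $\kappa=1/6$.

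In both cases, $\kappa/2\ge\kappa_n$ and $8eC_W/\kappa\le N$ for large $n$. So (13) and (14) give (a).

The sum of $\sqrt{P_sP_t}$ over unordered pairs in $A$ is at most $N\,U(A)$, by Cauchy–Schwarz. Bonferroni's inequality and (a) therefore give (b).

For (c), choose $\beta'>0$ with $\beta<\beta'<1/2$. By (P1) and (3), either choice of $A_n$ satisfies
$$\max_{s\in A_n}Z_s\le2\cdot2^{-N^{\beta'}/2}$$
for large $n$. Since $\kappa_n=N^{-o(1)}$, (c) follows from (b). ∎

**Proof of Theorem 2.** Let $m=\lceil\ln^2n\rceil$, and define
$$G=\{\Lambda_{S^m}\ge n^5\}\cap\{\Lambda_S\ge N^{1/3}\}.$$
By (P1), each of these two events has probability at least $I(W)-o(1)$. By (5), each is contained in $\{Z_S\le1/2\}$, whose probability tends to $I(W)$. So $G$ differs from $\{Z_S\le1/2\}$ by an event of probability $o(1)$.

By (P2) and the continuity of $Q$, it now suffices to prove that, uniformly on $G$,

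$$\ln\ln(1/\rho^*(S))=\ln\Lambda_S+O(\ln^3n).\tag{15}$$

*Upper bound on $\rho^*$.* On $G$ we have $\tau\le m$ for every $t\ne S$. If $W$ is not a BEC, Lemmas 7 and 8 allow $\eta=\gamma_\emptyset n^{-11m}/20$ in Proposition 9. Thus, for any $W$, (14) holds with $\ln(1/\kappa)=O(\ln^3n)$. Since $\Lambda_S\ge N^{1/3}$, we get
$$\ln(1/\rho^*(S))\ge\kappa\Lambda_S/4.$$

*Lower bound on $\rho^*$.* Let $p=S^{n-1}$, and put $q_1=\mathbb P(L_p<0)$ and $q_0=\mathbb P(L_p=0)$. The event $E_{p+}\setminus E_{p-}$ requires that $L_p$ and $L_p'$ are both nonpositive. Accounting for the tie-breaking coins,
$$\mathbb P(E_{p+}\setminus E_{p-})=q_1^2+q_1q_0+q_0^2/4=P_p^2.$$

Let $\xi=(1-|T_p|)/2\le1/2$, and let $\xi'$ be its independent copy. The decision at $p+$ follows the more reliable input, so
$$P_{p+}=\mathbb E\min(\xi,\xi')\ge2\,\mathbb E[\xi\xi']=2P_p^2.$$
Hence $\mathbb P(E_{p+}\cap E_{p-})\ge P_{p+}/2$.

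On $G$ we have $P_{p-}\le2Z_p\le2\sqrt{Z_S}\le1/4$. Using (3) and $Z_p\ge Z_S/2$, we conclude that
$$\rho^*(S)\ge\operatorname{cov}(E_{p+},E_{p-})\ge P_{p+}/4\ge P_p^2/2\ge Z_S^4/512.$$
So $\ln(1/\rho^*(S))\le5\Lambda_S$. The two bounds prove (15). ∎
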